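\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thmabc}{Theorem}
\renewcommand{\thethmabc}{\Alph{thmabc}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{remark}[lem]{Remark}
\newtheorem{problem}[lem]{Problem}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\lri}{\mathfrak{o}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}

\title[Shadows of lattices]{Shadows of lattices, Gaussian binomial coefficients, and isoperimetry in affine buildings}
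\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a sharp isoperimetric inequality for the Hecke operator $T(p)$ on the Bruhat--Tits building of $\PGL_n$, for all $n$ and all local fields. It states that $\gb{x}{n-1}$ lattices of rank $n$ have at least $\gb{x+1}{n-1}$ maximal sublattices between them, and is a $q$-analog of Macaulay's theorem on monomials. For $n\geq 3$, equality holds precisely for the set of all sublattices of a given index in a given lattice. We deduce that no set contains more lattices of a given volume than a lattice of the same measure does. For each of the $n-1$ standard Hecke operators we also determine the isoperimetric profile up to a constant factor in its second term.
\end{abstract}

\maketitle

\section*{Introduction}

How few sublattices of index $p$ can a set of $N$ lattices of rank $n$ have between them? For $n=2$ this is a question about a tree, and the answer is $pN+1$. For $n\geq3$ it is an isoperimetric problem in a geometry of higher rank, with both flat and branching directions. We prove a lower bound for all $n$ and $N$, show that it is attained for infinitely many $N$, and classify the sets attaining it. The question belongs to three subjects.

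(1) \emph{Shadow problems} ask for the least number of neighbors, in the next level of a ranked poset, of a set of given size. They were solved for monomials by Macaulay \cite{Mac} and for finite sets by Kruskal \cite{Kr} and Katona \cite{Ka}; see the survey \cite{BL}. Together with Lov\'asz's estimate \cite[Ex.~13.31]{Lo}, Macaulay's theorem shows that $\binom{x}{n-1}$ monomials of degree $m$ in $n$ variables have at least $\binom{x+1}{n-1}$ multiples of degree $m+1$. The $q$-analog of a set is a vector space over $\mathbb F_q$, and Chowdhury and Patk\'os \cite{CP} proved the $q$-analog of Lov\'asz's estimate; see also \cite{Ro}. The $q$-analog of a monomial is a lattice. Theorems~\ref{A} and~\ref{B} supply the corresponding form of Macaulay's theorem.

(2) \emph{Isoperimetric inequalities in buildings} have been studied for cochains on finite quotients \cite{KKL,Op}, and in the form of estimates for Cheeger constants of two-dimensional buildings \cite{KPP}. These inequalities are linear. In our problem the linear term is elementary, and the extremal sets are singled out by the remainder. We know of no earlier bound on this remainder in a building of rank at least two. Theorem~\ref{D} gives its order of magnitude for every standard Hecke operator.

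(3) \emph{Lattice enumeration} starts from the fact that $\Z_p^n$ has $\gb{m+n-1}{n-1}$ sublattices of index $p^m$; see, for instance, \cite{Zou}. Theorem~\ref{C} shows that this count is extremal among all subsets of $\Q_p^n$ of the same measure. It yields a sharp lower bound for unions of subgroups of finite abelian $p$-groups.

\section{Main objects and main results}

Throughout, $\lri$ is a compact discrete valuation ring of any characteristic, with uniformizer $\pi$, residue field $\mathbb F_q$, and field of fractions $K$. We fix a $K$-vector space $V$ of dimension $n\geq2$, with a Haar measure $\vol$, and set $d=n-1$. A \emph{lattice} is a finitely generated $\lri$-submodule spanning $V$. A \emph{family} is a finite non-empty set of lattices. It is \emph{homogeneous} if its members have the same volume.

\subsection{Minimal shadows}

\begin{defn}
For $1\leq k\leq d$, the \emph{$k$th shadow} of a family $\mcA$ is
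\[
\nabla_k\mcA=\{P \mid \pi\Lambda\leq P\leq\Lambda \text{ and } |\Lambda:P|=q^k \text{ for some }\Lambda\in\mcA\}.
\]
We write $\nabla=\nabla_1$. Its $r$th iterate $\nabla^r\mcA$ consists of all sublattices of index $q^r$ in members of $\mcA$.
\end{defn}

For real $x$ and an integer $c\geq0$ let
\[
\gb{x}{c}=\prod_{i=0}^{c-1}\frac{q^{x-i}-1}{q^{i+1}-1}.
\]
Every positive integer equals $\gb{x}{d}$ for a unique real $x\geq d$. For a lattice $L$ let $\Sub_m(L)$ be the family of its sublattices of index $q^m$. It has $\gb{m+d}{d}$ members, and its shadow is $\Sub_{m+1}(L)$.

\begin{thmabc}\label{A}
Let $\mcA$ be a family with $\#\mcA=\gb{x}{d}$, where $x\geq d$ is real. For all $r\geq1$ we have
\[
\#\nabla^r\mcA\geq\gb{x+r}{d}.
\]
\end{thmabc}

\begin{thmabc}\label{B}
Let $n\geq3$ and $r\geq 1$. Equality holds in Theorem~\ref{A} if and only if $\mcA=\Sub_m(L)$ for a lattice $L$ and an integer $m\geq0$.
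\end{thmabc}

There is no such rigidity for $n=2$. In that case the inclusions between a homogeneous family $\mcA$ and $\nabla\mcA$ form a forest, and $\#\nabla\mcA=q\#\mcA+1$ whenever this forest is connected.

\begin{remark}
The vertices of the Bruhat--Tits building of $\PGL(V)$ are the homothety classes of lattices. The shadow $\nabla_k$ is the neighborhood in the directed graph of the $k$th standard Hecke operator. Represent a set of vertices by lattices whose volumes lie in $\{1,q^{-1},\dots,q^{-d}\}$, where $\vol$ is normalized to take values in $q^{\Z}$ on lattices. Then no two members of $\nabla_k\mcA$, or of $\nabla^r\mcA$, are homothetic. Hence Theorems~\ref{A}, \ref{B} and~\ref{D} apply to finite sets of vertices. The extremal sets $\Sub_m(L)$ are the $\mathbb F_q$-points of the affine Schubert varieties of the coweights $(m,0,\dots,0)$. Passing to dual lattices gives the analogous results for $\nabla_d$.
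\end{remark}

\begin{cor}\label{cor:Z}
Let $p$ be a prime, $q=p$, and $x\geq d$. Any $\gb{x}{d}$ full $\Z$-lattices in $\mathbb R^n$ have at least $\gb{x+r}{d}$ sublattices of index $p^r$ between them.
\end{cor}

At other cardinalities the exact minimum depends on fine properties of finite geometries, as the following example shows.

\begin{ex}[$n=3$]\label{ex:arc}
With $e=\#\nabla\mcA-q^2\#\mcA$, the case $r=1$ of Theorem~\ref{A} reads
\[
\#\mcA\leq \frac{e(e-1)}{q(q+1)}.
\]
Two distinct lattices share at most one maximal sublattice, namely their intersection. So for $\#\mcA=N\geq3$ we also have $\#\nabla\mcA\geq N(q^2+q+1)-\binom N2$. Equality holds here exactly if any two members, but no three, share a maximal sublattice. In that case $\Lambda=(\Lambda\cap\Lambda_1)+(\Lambda\cap\Lambda_2)$ for distinct $\Lambda,\Lambda_1,\Lambda_2\in\mcA$, so all members are maximal in $\Lambda_1+\Lambda_2$. Thus equality is possible exactly if the projective plane over $\mathbb F_q$ has $N$ lines of which no three are concurrent. For $N=q+2$ this happens if and only if $q$ is even \cite{Bo}.\hfill$\diamondsuit$
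\end{ex}

\subsection{Unions of lattices}

\begin{thmabc}\label{C}
Let $\mcA$ consist of $\gb{x}{d}$ lattices of volume $1$, where $x\geq d$. Then
\[
\vol\Big(\bigcup_{\Lambda\in\mcA}\Lambda\Big)\geq q^{x-d}.
\]
For $n\geq3$, equality holds if and only if $\mcA=\Sub_m(L)$ for some $L$ and $m$.
\end{thmabc}

In particular, a set of measure $q^m$ contains at most $\gb{m+d}{d}$ lattices of volume~$1$. Embedding a finite abelian $p$-group in $\Q_p^n/\Z_p^n$, we obtain the following.

\begin{cor}
Let $q=p$ and $x\geq d$. In a finite abelian $p$-group generated by $n$ elements, any $\gb{x}{d}$ subgroups of order $p^k$ cover at least $p^{k+x-d}$ elements.
\end{cor}

\subsection{General Hecke operators}

The \emph{isoperimetric profile} $I_k(N)$ is the minimum of $\#\nabla_k\mcA$ over all families of size $N$.

\begin{thmabc}\label{D}
Let $n\geq3$, $1\leq k\leq d$, and $D=k(n-k)$. There is a constant $c=c(n,q)$ such that, for all $N\geq1$,
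\[
\frac{N^{1-1/D}}{2Dq^{n-2}}\leq I_k(N)-q^DN\leq c\,N^{1-1/D}.
\]
\end{thmabc}

So the remainder behaves like the Euclidean isoperimetric profile in the dimension of the Grassmannian. For $2\leq k\leq n-2$ we do not obtain an exact result.

\begin{problem}
For $2\leq k\leq n-2$, do the families $\mcS_m$ of Section~\ref{sec:upper} attain the minimum $I_k(\#\mcS_m)$?
\end{problem}

\subsection{Main ideas and structure of the paper}

Section~\ref{sec:not} fixes notation. In Section~\ref{sec:slices} we identify the remainder with the number of certain lattices, the \emph{exits} of a family. We then cut a family into \emph{slices} of rank $n-1$ by viewing each lattice as a cyclic extension of its intersection with a hyperplane. This decomposition underlies the Hermite normal form, and Maglione and Voll \cite{MV} use it to enumerate lattices relative to a flag. Our main new step is Proposition~\ref{prop:key}, which bounds a slice by the number of exits of at least the same depth.

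In Section~\ref{sec:min} we prove Theorems~\ref{A}, \ref{B} and~\ref{C}. The idea of playing an inductive bound for each slice against a bound on its size is taken from Keevash's proof \cite{Ke} of Lov\'asz's estimate. Here the slices are parametrized by a continuum and ordered by depth, and the bounds for the different depths telescope. In Section~\ref{sec:gen} we prove Theorem~\ref{D} by a different argument, based on the Loomis--Whitney inequality.

\section{Notation}\label{sec:not}

\subsection{Frames}

We write $\langle w\rangle$ for the $\lri$-span of a tuple of vectors $w$. For a subspace $U\leq V$ of codimension $c$ and a lattice $P$, set
\[
\Fr_U(P)=\{w\in V^c\mid P=\langle w\rangle\oplus(P\cap U)\}.
\]
A tuple $w\in P^c$ lies in this set exactly if it maps to a basis of $P/(P\cap U)\cong\lri^c$. Hence
\begin{equation}\label{eq:frames}
\vol(\Fr_U(P))=\gamma_c\vol(P)^c,\qquad\text{where }\gamma_c=\prod_{i=1}^c(1-q^{-i}).
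\end{equation}

\subsection{Gaussian binomial coefficients}

For $c\geq1$ the function $\gb{x}{c}$ increases strictly from $0$ to $\infty$ on $x\geq c-1$, and
\begin{equation}\label{eq:pascal}
\gb{x+1}{c}=q^c\gb{x}{c}+\gb{x}{c-1}=\gb{x}{c}+q^{x+1-c}\gb{x}{c-1}.
\end{equation}
For $d\geq2$ we define $f$ on $\{0\}\cup[1,\infty)$ and $\theta$ on $[d-1,\infty)$ by $f(0)=0$ and
\[
f\Big(\gb{u}{d-1}\Big)=\gb{u}{d},\qquad
\theta(u)=\gb{u}{d-1}\Big/\gb{u}{d-2}=\frac{q^{u-d+2}-1}{q^{d-1}-1}
\]
for $u\geq d-1$. Note that $f(1)=0$ and that $\theta$ is increasing.

\begin{lem}\label{lem:f}
Let $d\geq2$.
\begin{enumerate}
\item On $[1,\infty)$ the function $f$ is convex and strictly increasing.
\item If $e_1,\dots,e_h\geq1$ and $h\geq2$, then $\sum_i f(e_i)<f(\sum_i e_i)$.
\item The chord of $f$ between $\gb{u}{d-1}$ and $\gb{u+1}{d-1}$ has slope $\theta(u)/q$.
\end{enumerate}
\end{lem}

\begin{proof}
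Put $z=q^u$ and $e=\gb{u}{d-1}$. There are constants $c_1,c_2>0$ such that $e=c_1\prod_{i=0}^{d-2}(z-q^i)$ and $f(e)=c_2(z-q^{d-1})e$. Therefore
\[
f'(e)=c_2\Big(z-q^{d-1}+\Big(\sum_{i=0}^{d-2}\frac1{z-q^i}\Big)^{-1}\Big),
\]
which is positive and increasing for $z\geq q^{d-1}$. This proves (1). Part (2) holds because $f(e)/e$ is strictly increasing. Part (3) follows from the second identity in \eqref{eq:pascal}, applied with $c=d$ and $c=d-1$.
\end{proof}

\subsection{Further notation}
The following symbols are introduced below.

\begin{center}
\begin{tabular}{l|l|l}
Symbol & Description & Reference\\\hline
$P^U$ & enlargement of $P$ along $U$ & \S\ref{sec:exits}\\
$\mcE_U(\mcA)$, $e_k(\mcA)$ & exits of $\mcA$ and their number & \S\ref{sec:exits}\\
$\delta(P)$, $\delta(v)$ & depth & \S\ref{sec:depth}\\
$\mcA_j$, $\mcA_{\geq j}$ & members of depth $j$, of depth at least $j$ & \S\ref{sec:depth}\\
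$\mcA[v]$ & slice of $\mcA$ at the vector $v$ & \S\ref{sec:depth}
\end{tabular}
\end{center}

\section{Exits and slices}\label{sec:slices}

\subsection{Exits}\label{sec:exits}

Let $U\leq V$ be a subspace of dimension $k$, where $1\leq k\leq d$. For a lattice $P$ set $P^U=P+\pi^{-1}(P\cap U)$. The \emph{exits} of a family $\mcA$ are the members of
\[
\mcE_U(\mcA)=\{P\in\nabla_k\mcA\mid P^U\notin\mcA\}.
\]

\begin{lem}\label{lem:exits}
For each lattice $\Lambda$ there are exactly $q^{k(n-k)}$ lattices $P$ with $P^U=\Lambda$, and they all lie in $\nabla_k\{\Lambda\}$. Consequently
\[
\#\mcE_U(\mcA)=\#\nabla_k\mcA-q^{k(n-k)}\#\mcA.
\]
This number, denoted by $e_k(\mcA)$, is positive and independent of $U$.
\end{lem}

\begin{proof}
As $P^U/P\cong\mathbb F_q^k$, we have $P\in\nabla_k\{P^U\}$. Let $P\in\nabla_k\{\Lambda\}$. If $P^U=\Lambda$, then $\Lambda=P+(\Lambda\cap U)$. Conversely, this equation shows that $P\cap U$ has index $q^k$ in $\Lambda\cap U$. Then $P\cap U=\pi(\Lambda\cap U)$ and $P^U=\Lambda$. So we are counting the complements to a $k$-dimensional subspace of $\Lambda/\pi\Lambda$, of which there are $q^{k(n-k)}$.

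For positivity, choose $\Lambda\in\mcA$ such that $\Lambda\cap U$ has the largest volume in $U$. Choose $P\in\nabla_k\{\Lambda\}$ with $P^U\neq\Lambda$. Then $P\cap U\supsetneq\pi(\Lambda\cap U)$. Hence $P^U\cap U\supsetneq\Lambda\cap U$, and $P$ is an exit.
\end{proof}

We write $e(\mcA)=e_1(\mcA)$. By \eqref{eq:pascal}, the case $r=1$ of Theorem~\ref{A} is the inequality
\begin{equation}\label{eq:goal}
e(\mcA)\geq\gb{x}{d-1}.
\end{equation}
For $d\geq2$ it is equivalent to $\#\mcA\leq f(e(\mcA))$.

\subsection{Depths and slices}\label{sec:depth}

For the rest of Section~\ref{sec:slices} let $n\geq3$ and let $\mcA$ be homogeneous. We normalize $\vol$ so that the members of $\mcA$ have volume $1$. Fix a non-zero linear form $\xi$ on $V$, its kernel $W$, and a line $\ell\leq W$. Set
\[
\mcB=\nabla\mcA,\qquad \mcE=\mcE_\ell(\mcA).
\]

The \emph{depth} of a lattice $P$ is the integer $\delta(P)$ with $\xi(P)=\pi^{\delta(P)}\lri$. The depth $\delta(v)$ of $v\in V\setminus W$ is the valuation of $\xi(v)$. Since $\ell\leq W$, we have $\delta(P^\ell)=\delta(P)$. For a set $\mathcal X$ of lattices, $\mathcal X_j$ and $\mathcal X_{\geq j}$ denote its members of depth $j$ and of depth at least $j$. The \emph{slice} of $\mathcal X$ at $v\in V\setminus W$ is
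\[
\mathcal X[v]=\{Q\text{ a lattice in }W\mid \lri v\oplus Q\in\mathcal X\}.
\]
Shadows and exits of slices are formed in $W$.

\begin{lem}\label{lem:slices}
For $v\in V\setminus W$ with $\mcA[v]\neq\varnothing$ we have
\[
\nabla(\mcA[v])\subseteq\mcB[v],\qquad \mcE_\ell(\mcA[v])\subseteq\mcE[v],\qquad \mcA[v]\subseteq\mcB[\pi v].
\]
Moreover, for all $j\in\Z$,
\[
\int_{\delta(v)=j}\#\mcA[v]\,dv=\gamma_1\,\#\mcA_j,\qquad
\int_{\delta(v)=j}\#\mcE[v]\,dv=\frac{\gamma_1}{q}\,\#\mcE_j.
\]
\end{lem}

\begin{proof}
Let $Q\in\mcA[v]$ and let $Q'$ be maximal in $Q$. Both $\lri v\oplus Q'$ and $\lri\pi v\oplus Q$ are maximal in $\lri v\oplus Q$, and $(\lri v\oplus Q')^\ell=\lri v\oplus (Q')^\ell$. This gives the three inclusions.

The number $\#\mathcal X[v]$ counts the $P\in\mathcal X$ with $v\in\Fr_W(P)$, and these all have depth $\delta(v)$. The integrals now follow from \eqref{eq:frames}, since exits have volume $q^{-1}$.
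\end{proof}

\subsection{Bounding slices by exits}

\begin{prop}\label{prop:key}
For all $v\in V\setminus W$ we have $\#\mcB[v]\leq\#\mcE_{\geq\delta(v)}$.
\end{prop}

\begin{proof}
Consider the plane $\Pi=Kv\oplus\ell$. Let $P=\lri v\oplus Q$ with $Q\in\mcB[v]$, and let $w\in\Fr_\Pi(P)$. As $P\cap\Pi=\lri v\oplus(P\cap\ell)$, we have
\[
P=\langle w\rangle\oplus\lri v\oplus(P\cap\ell).
\]
The condition $\vol(P)=q^{-1}$ determines the last summand from the other two. Thus the sets $\Fr_\Pi(\lri v\oplus Q)$, for $Q\in\mcB[v]$, are pairwise disjoint.

For $t\geq0$ define
\[
P_t=\langle w\rangle\oplus\pi^t\lri v\oplus\pi^{-t}(P\cap\ell).
\]
These lattices are distinct, $P_0=P\in\mcB$, and $P_{t+1}$ is maximal in $P_t^\ell$. So if $P_t$ lies in $\mcB$ and is not an exit, then $P_{t+1}$ lies in $\mcB$. Since $\mcB$ is finite, some $P_t$ is an exit. We have $w\in\Fr_\Pi(P_t)$. Also $\xi(P_t)\subseteq\xi(P)$, so that $\delta(P_t)\geq\delta(P)=\delta(v)$. Hence
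\[
\bigsqcup_{Q\in\mcB[v]}\Fr_\Pi(\lri v\oplus Q)\subseteq\bigcup_{P'\in\mcE_{\geq\delta(v)}}\Fr_\Pi(P').
\]
By \eqref{eq:frames} all the sets in this display have the same positive measure.
\end{proof}

\begin{prop}\label{prop:level}
Assume that Theorem~\ref{A} holds in dimension $n-1$, and set $s_j=\#\mcE_{\geq j}$. For all $j\in\Z$ we have
\[
\#\mcA_j\leq f(s_j)-f(s_{j+1}).
\]
If $\mcA_j\neq\varnothing$, then $s_{j+1}\geq1$.
\end{prop}

\begin{proof}
Since $f$ is non-decreasing, we may assume that $\mcA_j\neq\varnothing$. Then there are vectors $v$ of depth $j$ with $\mcA[v]\neq\varnothing$. For any such $v$ write $\#\mcA[v]=\gb{z}{d-1}$ with $z\geq d-1$. We apply Theorem~\ref{A} in $W$, together with Lemma~\ref{lem:slices} and Proposition~\ref{prop:key}, and obtain
\begin{equation}\label{eq:three}
\gb{z}{d-2}\leq\#\mcE[v],\qquad
\gb{z+1}{d-1}\leq\#\mcB[v]\leq s_j,\qquad
\gb{z}{d-1}\leq\#\mcB[\pi v]\leq s_{j+1}.
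\end{equation}
In particular $s_{j+1}\geq1$. Write
\[
s_j=\gb{a}{d-1},\qquad s_{j+1}=\gb{b}{d-1},\qquad u=\min\{a-1,b\},
\]
with $a,b\geq d-1$. The last two parts of \eqref{eq:three} give $d-1\leq z\leq u$. The first part then gives
\[
\#\mcA[v]\leq\theta(z)\,\#\mcE[v]\leq\theta(u)\,\#\mcE[v].
\]
The outer inequality is trivial if $\mcA[v]$ is empty, and $u$ does not depend on $v$. Integrating over all $v$ of depth $j$ yields
\[
\#\mcA_j\leq\frac{\theta(u)}{q}\,(s_j-s_{j+1}).
\]
In particular $s_j>s_{j+1}$. By the choice of $u$ we have $s_{j+1}\geq\gb{u}{d-1}$ and $s_j\geq\gb{u+1}{d-1}$. By parts (1) and (3) of Lemma~\ref{lem:f}, the chord of $f$ between $s_{j+1}$ and $s_j$ therefore has slope at least $\theta(u)/q$.
\end{proof}

\section{Minimal shadows}\label{sec:min}

\subsection{Proof of Theorem~\ref{A}}

It suffices to treat $r=1$, as the general case follows by iteration. We use induction on $n$. For $n=2$, inequality \eqref{eq:goal} says that $e(\mcA)\geq1$, which is part of Lemma~\ref{lem:exits}.

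Let $n\geq3$. If $\mcA$ is homogeneous, we sum Proposition~\ref{prop:level} over $j$. As $s_j=e(\mcA)$ for small $j$ and $s_j=0$ for large $j$, we obtain $\#\mcA\leq f(e(\mcA))$.

Otherwise we partition $\mcA$ by volume into families $\mcA^{(1)},\dots,\mcA^{(h)}$ with $h\geq2$. Their shadows are disjoint, so $e(\mcA)=\sum_ie(\mcA^{(i)})$. By Lemma~\ref{lem:f}(2),
\begin{equation}\label{eq:strict}
\#\mcA\leq\sum_i f(e(\mcA^{(i)}))<f(e(\mcA)).
\end{equation}
This completes the proof.\qed

\begin{proof}[Proof of Corollary~\ref{cor:Z}]
Again we may take $r=1$. Partition the lattices $\Lambda$ according to $M=\Lambda\otimes\Z[1/p]\subset\mathbb R^n$. Different parts have disjoint shadows. For fixed $M$, the map $\Lambda\mapsto\Lambda\otimes\Z_p$ is a bijection onto the $\Z_p$-lattices in $M\otimes\Q_p$, and it preserves inclusions and indices. So \eqref{eq:goal} holds for each part. It then holds for their union, trivially if $n=2$ and by Lemma~\ref{lem:f}(2) if $n\geq3$.
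\end{proof}

\subsection{Proof of Theorem~\ref{B}}

The families $\Sub_m(L)$ give equality for all $r$. Conversely, strict inequality for $r=1$ implies strict inequality for all $r$, by Theorem~\ref{A} applied to $\nabla\mcA$. So let $\mcA$ be \emph{extremal}, meaning that $\#\mcA=f(e(\mcA))$. By \eqref{eq:strict}, $\mcA$ is homogeneous.

We use induction on $\#\mcA$, the case $\#\mcA=1$ being trivial. Let $\#\mcA\geq2$, and let $S$ be the union and $L$ the sum of the members of $\mcA$. By homogeneity $L\notin\mcA$.

Let $H$ be any maximal sublattice of $L$. We claim that $S\cap H$ is a lattice. Choose $\xi$ with $\xi(L)=\lri$ and $H=L\cap\xi^{-1}(\pi\lri)$, choose a line $\ell\leq\ker\xi$, and use the notation of Section~\ref{sec:depth}. All depths occurring in $\mcA$ are non-negative. The set $\mcA'=\mcA_{\geq1}$ consists of the members contained in $H$, and $\mcA_0\neq\varnothing$ because $L\not\leq H$. Extremality forces equality in Proposition~\ref{prop:level} for every $j$. Hence
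\[
\#\mcA'=f(s_1),\qquad s_1\geq1.
\]
For $\Lambda\in\mcA_0$, the lattice $P=\Lambda\cap H$ is maximal in $\Lambda$ and has depth $1$. As $\delta(P^\ell)=\delta(P)$, we have
\begin{equation}\label{eq:alt}
P\in\mcE_{\geq1}\qquad\text{or}\qquad P^\ell\in\mcA'.
\end{equation}

\emph{Case 1: $\mcA'=\varnothing$.} Then $s_1=1$. By \eqref{eq:alt}, all the lattices $\Lambda\cap H$ coincide with the unique member of $\mcE_{\geq1}$. So $S\cap H$ is this lattice.

\emph{Case 2: $\mcA'\neq\varnothing$.} As $P\mapsto P^\ell$ preserves depth, we have $\mcE_\ell(\mcA')\subseteq\mcE_{\geq1}$. By Theorem~\ref{A},
\[
f(s_1)=\#\mcA'\leq f(e(\mcA'))\leq f(s_1).
\]
Thus $\mcA'$ is extremal, and $\mcE_\ell(\mcA')=\mcE_{\geq1}$ because $f$ is strictly increasing on $[1,\infty)$. By induction, $\mcA'=\Sub_m(L')$ for some $L'$ and $m$. The union of this family is $L'$, since every vector of $L'$ is a multiple of a member of some basis of $L'$. Both alternatives in \eqref{eq:alt} place $P$ in $\nabla\mcA'$, whence $P\leq L'$. So $S\cap H=L'$, and the claim is proved.

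As $n\geq3$, any two vectors of $S$ lie in a common maximal sublattice of $L$. By the claim their sum lies in $S$. Hence $S=L$, and $S\cap H=H$ for every $H$. In Case~1 this would give $\Lambda\supsetneq H$ for $\Lambda\in\mcA$, and so $L\in\mcA$, which is false. Therefore Case~2 holds for every $H$, with $L'=H$. The integer $m$ is determined by volumes and does not depend on $H$. Every member of $\Sub_{m+1}(L)$ lies in some $H$, so $\mcA=\Sub_{m+1}(L)$.\qed

\subsection{Proof of Theorem~\ref{C}}

Let $S$ be the union of the members of $\mcA$, and let $\ell$ be a line. A lattice $P$ is determined by its volume and by any one tuple in $\Fr_\ell(P)$. So for fixed $r$ the sets $\Fr_\ell(P)$, with $P\in\nabla^r\mcA$, are disjoint subsets of $S^d$.

Write $\#\nabla\mcA=\gb{y+1}{d}$, so that $y\geq x$ by Theorem~\ref{A}. By \eqref{eq:frames} and Theorem~\ref{A} applied to $\nabla\mcA$, we have for all $r\geq1$
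\[
\vol(S)^d\geq\gamma_d\,q^{-rd}\,\#\nabla^r\mcA\geq\gamma_d\,q^{-rd}\gb{y+r}{d}.
\]
The right-hand side tends to $q^{d(y-d)}$ as $r\to\infty$. Hence $\vol(S)\geq q^{y-d}\geq q^{x-d}$.

Equality forces $y=x$, and Theorem~\ref{B} applies if $n\geq3$. Conversely, for $\mcA=\Sub_m(L)$ we have $x=m+d$ and $S=L$, which has volume $q^m$.\qed

\section{General Hecke operators}\label{sec:gen}

Let $n\geq3$, fix a subspace $U$ of dimension $k$, and set $D=k(n-k)$ and $\beta=q^{n-2}$. Both $D$ and $\beta$ are at least $2$. We use the Loomis--Whitney inequality \cite{LW}: if $F$ is a finite subset of a product of $D$ sets and $F_i$ is its image upon forgetting the $i$th coordinate, then $(\#F)^{D-1}\leq\prod_i\#F_i$.

\subsection{A forest of bases}

Choose a complement $U'$ to $U$ in $V$ and put $\mcH=\Hom_K(U',U)$. A \emph{base} is a pair $\sigma=(C,R)$ of lattices $C$ in $U'$ and $R$ in $U$. Set $M(\sigma)=\Hom_\lri(C,R)\leq\mcH$. Every lattice in $V$ has the form
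\[
\Lambda(\sigma,\varphi)=\{c+\varphi(c)\mid c\in C\}+R
\]
for a unique base $\sigma$ and a unique coset $\varphi+M(\sigma)$ in $\mcH$.

Fix a line $\ell\leq U'$ and a hyperplane $U_0$ of $U$. We define the \emph{parent} of $(C,R)$ to be
\[
\big(C+\pi^{-1}(C\cap\ell),\ \pi R+(R\cap U_0)\big).
\]
The children of $(C,R)$ are then the pairs $(\ker\eta,\ R+\pi^{-1}\lri l)$. Here $\eta\colon C\to\mathbb F_q$ is a homomorphism that is non-zero on $C\cap\ell$, and $l\in R$ lies outside $\pi R+(R\cap U_0)$. Every base has $q^{n-k-1}q^{k-1}=\beta$ children. The \emph{level} of $(C,R)$ is $-\log_q$ of the volume of $C$, normalized to be an integer. It increases by one on passing to a child. A base counts as one of its own descendants.

\begin{lem}\label{lem:step}
If $\sigma'$ is a child of $\sigma$, then $\Lambda(\sigma',\varphi)=P^U$ for some $P\in\nabla_k\{\Lambda(\sigma,\varphi)\}$.
\end{lem}

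\begin{proof}
Write $\sigma=(C,R)$ and $\sigma'=(C',R')$, and take $P=\Lambda((C',\pi R'),\varphi)$. We have $\pi C\leq C'\leq C$ and $\pi R\leq\pi R'\leq R$, with $|C:C'|=q$ and $|R:\pi R'|=q^{k-1}$. So $P\in\nabla_k\{\Lambda(\sigma,\varphi)\}$. As $P\cap U=\pi R'$, we have $P^U=\Lambda(\sigma',\varphi)$.
\end{proof}

For each base $\tau=(C,R)$ choose an $\lri$-basis $(c_i)$ of $C$ with $c_1\in\ell$, and an $\lri$-basis $(l_j)$ of $R$ with $l_j\in U_0$ for $j\geq2$. Let $(c_i^*)$ be the dual basis of $(c_i)$ and put $\varepsilon_\tau=K(c_1^*\otimes l_1)\leq\mcH$. Let $\mu_\tau$ be the Haar measure on $\mcH/\varepsilon_\tau$ that gives measure $1$ to the image of $M(\tau)$.

The $t$th ancestor $\sigma$ of $\tau$ arises on replacing $c_1$ by $\pi^{-t}c_1$ and $l_1$ by $\pi^tl_1$. Hence
\begin{equation}\label{eq:beta}
\mu_\tau\big(M(\sigma)+\varepsilon_\tau\big)=q^{-t(n-k-1)-t(k-1)}=\beta^{-t}.
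\end{equation}
For a finite set $F\subset\mcH/M(\sigma)$, write $F_\tau$ for its image in $\mcH/(M(\sigma)+\varepsilon_\tau)$.

\begin{lem}\label{lem:LW}
Given $\sigma$ and $F$, there is a child $\sigma^*$ of $\sigma$ such that $\#F_\tau\geq(\#F)^{1-1/D}$ for all descendants $\tau$ of $\sigma^*$.
\end{lem}

\begin{proof}
Let $\tau$ lie $t\geq1$ levels below $\sigma$, and let $\eta$ and $l$ define the child of $\sigma$ from which it descends. The module $M(\sigma)\cap\varepsilon_\tau$ is generated by $\pi^tc_1^*\otimes\pi^tl_1$. Modulo $\pi M(\sigma)$ this generator is a non-zero scalar multiple of $\eta\otimes l$.

Modulo $\pi$, each of $\eta$ and $l$ ranges over the complement of a hyperplane, and such a set contains a basis. So there are children $\sigma_1,\dots,\sigma_D$ whose tensors $\eta\otimes l$ form a basis of $M(\sigma)/\pi M(\sigma)$.

For each $i$ choose a descendant $\tau_i$ of $\sigma_i$ that minimizes $\#F_{\tau_i}$. Generators of the modules $M(\sigma)\cap\varepsilon_{\tau_i}$ form an $\lri$-basis of $M(\sigma)$. This basis identifies $\mcH/M(\sigma)$ with $(K/\lri)^D$, and $F_{\tau_i}$ with the image of $F$ upon forgetting the $i$th coordinate. By the Loomis--Whitney inequality, one of the $\sigma_i$ has the required property.
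\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{D}}

Let $\mcA$ be a family of size $N$ and put $e=e_k(\mcA)$. Fix an integer $T$ exceeding the levels of the bases of all members of $\mcA$. Let $Y$ be the finite set of descendants of these bases at level $T$. We equip
\[
\Omega=\bigsqcup_{\tau\in Y}\mcH/\varepsilon_\tau
\]
with the measure $\mu$ given by the $\mu_\tau$. For $\Lambda=\Lambda(\sigma,\varphi)$, let $\Omega(\Lambda)$ be the union of the images of $\varphi+M(\sigma)$ in $\mcH/\varepsilon_\tau$, over the descendants $\tau\in Y$ of $\sigma$. By \eqref{eq:beta} we have $\mu(\Omega(\Lambda))\leq1$. Set $\Omega(\mcA)=\bigcup_{\Lambda\in\mcA}\Omega(\Lambda)$.

We first show that
\begin{equation}\label{eq:cover}
\mu(\Omega(\mcA))\leq e.
\end{equation}
A point of $\Omega(\mcA)$ is the image of some $\varphi$ in $\mcH/\varepsilon_\tau$, where $\Lambda(\sigma,\varphi)\in\mcA$ and $\tau\in Y$ descends from $\sigma$. Let $\sigma=\sigma_0,\dots,\sigma_t=\tau$ be the path in the forest. By the choice of $T$ we have $\Lambda(\tau,\varphi)\notin\mcA$. Let $i\geq1$ be minimal with $\Lambda(\sigma_i,\varphi)\notin\mcA$. By Lemma~\ref{lem:step}, this lattice equals $P^U$ for an exit $P$, and our point lies in $\Omega(P^U)$. This proves \eqref{eq:cover}.

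For a base $\sigma$ let $F(\sigma)\subset\mcH/M(\sigma)$ be the set of cosets defining members of $\mcA$. Let $\sigma^*$ be a child supplied by Lemma~\ref{lem:LW} for this set. For $s\geq1$ let $X_s$ be the set of bases with $\#F(\sigma)\geq s$.

Fix $\tau\in Y$ and consider those $\sigma\in X_s$ for which $\tau$ descends from $\sigma^*$. They lie at distinct distances $t(\sigma)\geq1$ from $\tau$. By \eqref{eq:beta} and Lemma~\ref{lem:LW}, the part of $\Omega(\mcA)$ in $\mcH/\varepsilon_\tau$ has measure at least $s^{1-1/D}\beta^{-t(\sigma)}$ for each such $\sigma$. As $\beta\geq2$, its measure is therefore at least
\[
\tfrac12\,s^{1-1/D}\sum_\sigma\beta^{-t(\sigma)}.
\]
Now sum over $\tau\in Y$. Each $\sigma\in X_s$ occurs for exactly $\beta^{t(\sigma)-1}$ bases $\tau$. With \eqref{eq:cover} we get
\[
e\geq\frac{s^{1-1/D}}{2\beta}\,\#X_s.
\]
Consequently
\[
N=\sum_{s=1}^N\#X_s\leq2\beta e\sum_{s=1}^Ns^{1/D-1}\leq2\beta eD\,N^{1/D},
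\]
which is the asserted bound.\qed

\subsection{Proof of the upper bound in Theorem~\ref{D}}\label{sec:upper}

Fix a lattice $L$ and set
\[
\mcS_m=\{\Lambda\mid\pi^mL\leq\Lambda\leq L,\ |L:\Lambda|=q^{km}\},\qquad N_m=\#\mcS_m.
\]
Clearly $N_0=1$ and $\nabla_k\mcS_m\subseteq\mcS_{m+1}$. Let $P$ be uniformly distributed in $\mcS_{m+1}$. If $P^U\notin\mcS_m$, then $P^U\not\leq L$ or $\pi^mL\not\leq P^U$.

In the first case $P$ contains a vector of $(L\cap U)\setminus\pi L$. Up to units and modulo $\pi^{m+1}L$, there are at most $2q^{(k-1)(m+1)}$ such vectors. The group $\mathrm{GL}(L)$ preserves $\mcS_{m+1}$ and is transitive on $L\setminus\pi L$. So each of these vectors lies in $P$ with probability at most
\[
\frac{\vol(P)}{\vol(L\setminus\pi L)}\leq2q^{-k(m+1)}.
\]
The first case thus has probability at most $4q^{-m-1}$.

The second case is dual to the first. Indeed, writing $*$ for dual lattices, we have $(P^U)^*=\pi P^*+(P^*\cap U^\perp)$ and $\pi P^*\leq\pi^{-m}L^*$. So in the second case $\pi^{m+1}P^*$ contains a vector of $(L^*\cap U^\perp)\setminus\pi L^*$. The lattice $\pi^{m+1}P^*$ is uniformly distributed in the analog of $\mcS_{m+1}$ for $L^*$ and $n-k$. Hence this case also has probability at most $4q^{-m-1}$.

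By Lemma~\ref{lem:exits}, exactly $q^DN_m$ members $P$ of $\mcS_{m+1}$ satisfy $P^U\in\mcS_m$. We conclude that
\[
0<e_k(\mcS_m)\leq N_{m+1}-q^DN_m\leq8q^{-m-1}N_{m+1}.
\]
It follows that $N_mq^{-Dm}$ is increasing and bounded, and that $e_k(\mcS_m)=O(q^{(D-1)m})$. Here and below the implied constants depend only on $n$ and $q$.

Given $N$, choose $h$ with $N_h\leq N<N_{h+1}$ and write $N=\sum_{m\leq h}a_mN_m$ greedily. The integers $a_m\geq0$ are less than $N_{m+1}/N_m$ and hence bounded. Let $\mcA$ be a union of pairwise disjoint translates of the families $\mcS_m$ under $\mathrm{GL}(V)$, with $a_m$ translates of $\mcS_m$. As $D\geq2$, we have
\[
\#\nabla_k\mcA-q^DN\leq\sum_{m\leq h}a_m\,e_k(\mcS_m)=O(q^{(D-1)h})=O(N^{1-1/D}).
\]
This completes the proof of Theorem~\ref{D}.\qed

\end{document}
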